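\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Double collisions and the Hamilton-Jacobi equation]
{Double collisions and the critical Hamilton-Jacobi equation
of the three body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Newtonian three body problem, with arbitrary masses and in
any dimension greater than one, we give an elementary proof of
Maderna's theorem that no homogeneous solution of the zero energy
Hamilton-Jacobi equation is smooth. We show that such a solution
would have characteristics issuing in every direction from one double
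collision. One of them forces the third body to start faster than the
escape velocity, and another one forbids it.
\end{abstract}

\maketitle

\section{Introduction.}

Let three bodies with masses $m_i>0$ and positions $r_i$ move in a
Euclidean space $E$, with $\dim E\geq 2$, under the Newtonian potential
\[U=\frac{m_1m_2}{r_{12}}+\frac{m_1m_3}{r_{13}}+\frac{m_2m_3}{r_{23}}\,,
\qquad r_{ij}=|r_i-r_j|\,.\]
We write $V$ for the space of configurations $z=(r_1,r_2,r_3)$ such that
$\sum m_ir_i=0$, and $\Omega\subset V$ for the set where $U$ is finite.
Norms and gradients in $V$ refer to the mass inner product.
The critical Hamilton-Jacobi equation is
\begin{equation}\label{HJ}
\norm{\nabla u(z)}^2=2\,U(z)\,.
\end{equation}
As in \cite{Mad13}, a function $u:V\to\R$ is a \emph{smooth solution}
when it is differentiable and satisfies \eqref{HJ} at each point of
$\Omega$. Nothing is required at collisions, and $u$ need not be
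invariant under rotations. If $u$ is homogeneous, the equation forces
its degree to be $1/2$.

Maderna constructed weak KAM solutions of \eqref{HJ} in \cite{Mad12}
and homogeneous ones in \cite{Mad13}, where he also obtained
theorem \ref{main} below. His argument follows the gradient flow of $u$
on the unit sphere of $V$, in order to map a connected set onto the
three components of the collision set. It draws on the theorems of
Tonelli and of Marchal \cite{Marchal}, on the asymptotics of parabolic
motions and total collisions, and on the classification of central
configurations. It also needs the theorems of da Luz and Maderna
\cite{dLM} that free time minimizers on a half-line are parabolic
and that there are none on the whole line. The second of these has
a new proof for $\dim E\geq3$, due to Assouline and Mazzucchelli
\cite{AM}. Other later work concerns the limit shapes of free time
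minimizers \cite{MMS} and the size of the singular set of viscosity
solutions \cite{BPT}. We know of no other proof of theorem \ref{main}.

The proof given here uses none of these results. Apart from a textbook
fact on the local regularity of solutions, it needs only the basic
theory of ordinary differential equations. We first show that the
double collisions of a given pair of bodies either only emit or only
absorb integral curves of $\nabla u$. Up to the sign of $u$, two of the
three pairs emit. We then compare the velocity of the third body at
a collision with the Keplerian escape velocity, and get two opposite
inequalities.

We do not suppose that the integral curves are defined for all negative
times. This property of weak KAM solutions is used in \cite{Mad13}, but
it is not a formal consequence of smoothness: for two bodies it fails
for the positive multiple of $\sqrt{r_{12}}$ that solves \eqref{HJ}.
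Thus we prove theorem 1.2 of \cite{Mad13} exactly as it is stated,
under the hypothesis $\dim E\geq2$ made in section 5 of that paper.

\begin{theorem}\label{main}
For any three positive masses, no smooth solution of \eqref{HJ}
is homogeneous.
\end{theorem}

In the rest of the paper $u$ is supposed to be a homogeneous smooth
solution. Note that $-u$ is then another one.

\section{Jacobi coordinates and characteristics.}

Let $m=m_1+m_2$, $M=m+m_3$, $\alpha=m_1/m$ and $\beta=m_2/m$.
The Jacobi vectors and their lengths are
\[x=r_2-r_1\,,\qquad y=r_3-\alpha r_1-\beta r_2\,,
\qquad a=|x|\,,\qquad b=|y|\,.\]
Then $r_{13}=|y+\beta x|$ and $r_{23}=|y-\alpha x|$. With
$\mu=m_1m_2/m$ and $\nu=mm_3/M$ we have
\[\norm{z}^2=\mu a^2+\nu b^2,\qquad U=\frac{\mu m}{a}+\nu MG\,,
\qquad\text{where }\;G=\frac{\alpha}{r_{13}}+\frac{\beta}{r_{23}}\,.\]
Newton's equations read $\ddot x=-mx/a^3+P$ and $\ddot y=Q$, where
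\[P=m_3\Big(\frac{y-\alpha x}{r_{23}^3}-\frac{y+\beta x}{r_{13}^3}\Big),
\qquad
Q=-M\Big(\alpha\,\frac{y+\beta x}{r_{13}^3}
+\beta\,\frac{y-\alpha x}{r_{23}^3}\Big).\]
On a motion of zero energy, the Keplerian energy
$h=\frac12|\dot x|^2-m/a$ and the angular momentum $c=x\wedge\dot x$
of the pair satisfy
\begin{gather}
\mu h+\nu\big(\tfrac12|\dot y|^2-MG\big)=0\,,\label{energy}\\
\dot c=m_3\,(r_{23}^{-3}-r_{13}^{-3})\;x\wedge y\,.\label{torque}
\end{gather}
Let $\Delta_{ij}$ be the set of nonzero configurations with $r_i=r_j$.
Thus $\Delta_{12}=\{x=0,\ y\neq0\}$, and $G$, $P$, $Q$ are smooth
near this set.

\begin{definition}
A \emph{characteristic} is a maximal solution $\gamma$ of Newton's
equations in $\Omega$ such that $\dot\gamma=\nabla u(\gamma)$ at
some time.
\end{definition}

\begin{lemma}\label{char}
The function $u$ is of class $C^1$ on $\Omega$, and a characteristic
satisfies $\dot\gamma=\nabla u(\gamma)$ at all times.
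\end{lemma}

\begin{proof}
Both $u$ and $-u$ are locally Lipschitz viscosity solutions of
\eqref{HJ} in $\Omega$. For a locally Lipschitz Hamiltonian which is
strictly convex in the momentum, such solutions are locally
semiconcave \cite[theorem 5.3.7]{CS}. A function which is both
semiconcave and semiconvex is $C^1$ \cite[theorem 3.3.7]{CS}.

Along any $C^1$ curve in $\Omega$ we have
\[\tfrac12\norm{\dot z}^2+U(z)=
\tfrac12\norm{\dot z-\nabla u(z)}^2+\tfrac{d}{dt}\,u(z)\,.\]
Hence the integral curves of $\nabla u$, which exist by Peano's
theorem, minimize the action in $\Omega$ and solve Newton's equations.
By uniqueness for these equations, the closed set of times at which
$\dot\gamma=\nabla u(\gamma)$ is also open.
\end{proof}

In particular, characteristics have zero energy and satisfy
\begin{equation}\label{calib}
\tfrac{d}{dt}\,u(\gamma)=\norm{\dot\gamma}^2
=\sqrt{2U(\gamma)}\,\norm{\dot\gamma}.
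\end{equation}
The next lemma is an easy three body version of the H\"older estimate
of \cite{Mad12}. The letter $C$ stands for various constants.

\begin{lemma}\label{holder}
After changing its values at collisions if necessary, $u$ satisfies
$|u(z)-u(z')|\leq C\norm{z-z'}^{1/2}$ on $V$.
\end{lemma}

\begin{proof}
Near a point of $\Delta_{12}$ we have $\norm{\nabla u}\leq Ca^{-1/2}$.
Take there two points of $\Omega$ at distance $\ell$ in $E\times E$.
If $a\geq2\ell$ at one of them, join them by a segment. Otherwise
stretch both vectors $x$ radially to length $2\ell$, and join the new
points inside $\{a=2\ell\}$ by a path of length at most $(2\pi+1)\ell$.
This is possible because $\dim E\geq2$. In both cases $u$ varies by at
most $C\sqrt\ell$. The same applies to the other two pairs, so the
estimate holds on $\Omega$ near every point of the unit sphere.
By compactness and homogeneity it holds on all of $\Omega$, and we
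extend $u$ by continuity.
\end{proof}

If an arc of a characteristic has duration $t$ and length $\ell$, then
\eqref{calib} and lemma \ref{holder} give
$\ell^2/t\leq\int\norm{\dot\gamma}^2\leq C\sqrt\ell$. Therefore
\begin{equation}\label{length}
\ell\leq C\,t^{2/3}.
\end{equation}
So a characteristic has a limit at each finite endpoint of its domain,
and by maximality this limit is a collision. We say that the
characteristic \emph{starts} or \emph{ends} there.

\section{Double collisions.}

\begin{definition}
The set $\Delta_{ij}$ is a \emph{source} for $u$ if no characteristic
ends in it.
\end{definition}

We will show that each $\Delta_{ij}$ is a source for $u$ or for $-u$.
We begin with an elementary case of Marchal's theorem \cite{Marchal},
which comes down to $\pi<4$. Compare the point of view of metric cones
in \cite{Mont}.

\begin{lemma}\label{notboth}
If a characteristic starts at a point of $\Delta_{12}$, then none
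ends at that point.
\end{lemma}

\begin{proof}
Suppose that a characteristic tends to $(0,y_0)\in\Delta_{12}$ as
$t\to0^\pm$. Near $t=0$ the acceleration $\ddot y$ is bounded, hence so
are $\dot y$ and, by \eqref{energy}, $h$. Thus $a^2$ and its derivative
tend to $0$, while its second derivative $4h+2m/a+2\inner{x}{P}$
tends to $+\infty$. It follows that $t=o(a)$, and so $y-y_0=o(a)$.

Let $\kappa=\mu\sqrt{2m}$. By \eqref{calib} we have
$\frac{d}{dt}u(\gamma)\geq\kappa|\dot a|/\sqrt a$. We integrate, and use
lemma \ref{holder} to replace $y(t)$ by $y_0$. This gives
\[\pm\big(u(x(t),y_0)-u(0,y_0)\big)\geq(2-o(1))\,\kappa\sqrt{a(t)}\,.\]
If both signs occur, then $u(\cdot,y_0)$ has oscillation at least
$(4-o(1))\kappa\sqrt\rho$ on the sphere $|x|=\rho$, as $\rho\to0$.
But on this sphere
$|\partial_xu|\leq\sqrt{2\mu U}=(1+o(1))\kappa/\sqrt\rho$, so the
oscillation is at most $(\pi+o(1))\kappa\sqrt\rho$.
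\end{proof}

\subsection{The regularized equations.}

We recall the regularization of Sperling and Burdet
\cite{Burdet,Sperling}. It uses the Laplace vector, normalized as
\[k=\frac xa+\frac1m\big(\inner{x}{\dot x}\,\dot x-|\dot x|^2x\big),\]
which satisfies
\begin{equation}\label{laplace}
|k-x/a|=|c|\,|\dot x|/m\,,\qquad |k|^2=1+2h|c|^2/m^2.
\end{equation}
Put $\xi=a\dot x$ and $p=\dot y$, so that $|\xi|^2=2ma+2ha^2$.
Define a new time $s$ by $dt=a\,ds$. Differentiating with respect
to $s$ we find
\begin{equation}\label{reg}
\begin{gathered}
x'=\xi\,,\qquad \xi'=2hx+mk+a^2P\,,\qquad y'=ap\,,\qquad p'=aQ\,,\\
h'=\inner{\xi}{P}\,,\qquad
mk'=\inner{x}{P}\,\xi+\inner{x}{\xi}\,P-2\inner{\xi}{P}\,x\,.
\end{gathered}
\end{equation}
With $a=|x|$, this is a locally Lipschitz system for the state
$(x,y,\xi,p,h,k)$ wherever $r_{13}r_{23}\neq0$. So its solutions are
unique and depend continuously on the initial state, even at $x=0$.

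Let $\Lambda$ be the set of states of all characteristics. By lemma
\ref{char} it is the graph of a continuous map on $\Omega$, and a
solution of \eqref{reg} which meets $\Lambda$ remains in it, in both
directions of time, as long as $(x,y)\in\Omega$.

Let $\Sigma$ be the unit sphere of $E$. For $y_0,e\in\Sigma$ and
$p_0\in E$, let $\Gamma(y_0,p_0,e)$ be the solution of \eqref{reg}
whose state at $s=0$ is
\[x=\xi=0\,,\qquad y=y_0\,,\qquad p=p_0\,,\qquad k=e\,,\]
with $h$ given by \eqref{energy}. Since $x''(0)=me$, the two bodies
separate in the direction $e$. Moreover, on some interval
$[-\delta,\delta]$, this solution and all nearby solutions of
\eqref{reg} are defined and satisfy
\begin{equation}\label{convex}
\inner{e}{x''}>0\,.
\end{equation}

We call $\Gamma(y_0,p_0,e)$ \emph{outgoing} if it lies in $\Lambda$ for
small $s>0$, and \emph{incoming} if it does so for small $s<0$.
By \eqref{convex} we have $x\neq0$ for $0<|s|\leq\delta$, so these
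properties can be tested at $s=\pm\delta$. They are therefore closed
conditions on $(y_0,p_0,e)$. The pair $(y_0,p_0)$ is called
outgoing, or incoming, if $\Gamma(y_0,p_0,e)$ is so for \emph{every}
$e\in\Sigma$. Changing $u$ into $-u$ reverses the characteristics, and
turns an incoming pair $(y_0,p_0)$ into an outgoing pair $(y_0,-p_0)$.

\subsection{Outgoing and incoming pairs.}

\begin{lemma}\label{pairs}
Let $q\in E$, and let $y_0$ minimize $u(0,y)-\inner{q}{y}$ on $\Sigma$.
Define $p_0$ by
\[\nu p_0=q-\inner{q}{y_0}\,y_0+\tfrac12\,u(0,y_0)\,y_0\,.\]
Then the pair $(y_0,p_0)$ is outgoing or incoming.
\end{lemma}

\begin{proof}
Fix $e\in\Sigma$. For large $n$, let $y_n$ minimize
$u(e/n,y)-\inner{q+y_0}{y}$ on $\Sigma$. These functions converge
uniformly to one whose only minimum point is $y_0$, so $y_n\to y_0$.
Let $\Gamma_n$ be the solution of \eqref{reg} whose initial state is
the point of $\Lambda$ over $(e/n,y_n)$.

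At this state $\nu p=\partial_yu$. The component of $\partial_yu$
tangent to $\Sigma$ is that of $q+y_0$. By Euler's identity its radial
component is $\frac12u-\inner{x}{\partial_xu}$, which tends to
$\frac12u(0,y_0)$. Hence $p\to p_0$. Then $h$ converges by
\eqref{energy}, so $|c|\leq|\xi|\to0$, and $|k|\to1$ by \eqref{laplace}.
Along a subsequence, $\Gamma_n$ therefore converges to some
$\Gamma=\Gamma(y_0,p_0,e^*)$, uniformly on an interval
$[-\delta,\delta]$ where $\inner{e^*}{x_n''}>0$.

For large $n$ the component $x_n$ of $\Gamma_n$ vanishes somewhere in
this interval. Otherwise $\Gamma$ would be both outgoing and incoming,
against lemma \ref{notboth}. Let $s_n$ be a zero nearest to $0$.
The relation $|\xi|^2=2ma+2ha^2$ holds between $0$ and $s_n$, so
$x_n'(s_n)=0$. By convexity $s_n$ is the only zero of $x_n$, and
$s_n\to0$ because the limit of $x_n$ vanishes only at $0$.
Taylor's formula at $s_n$ now gives
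\[e/n=x_n(0)=\tfrac12\,s_n^2\,\big(me^*+o(1)\big),\]
so $e^*=e$. Finally, $\Gamma$ is outgoing if $s_n<0$ infinitely often,
and incoming otherwise. By lemma \ref{notboth} the same alternative
holds for all $e$.
\end{proof}

If $p_0$ were very large, the two bodies would have to collide again
almost at once. The torque exerted by the third body prevents this.

\begin{lemma}\label{bounded}
The set of outgoing or incoming pairs is bounded in $\Sigma\times E$.
\end{lemma}

\begin{proof}
If not, then up to the sign of $u$ there is a sequence of outgoing
pairs with $|p_0|\to\infty$. The symbols $o$ and $O$ below refer to
this sequence and are uniform in time. Choose $e$ at an angle $\pi/4$
from $y_0$, and let $\gamma:(0,T)\to\Omega$ be the characteristic given
by $\Gamma(y_0,p_0,e)$.

By \eqref{length} there is a fixed $t_0>0$ such that $a$ and $|y-y_0|$
are at most $1/4$ for $t<\min(T,t_0)$. For these times $\ddot y=O(1)$,
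so $|\dot y|\geq|p_0|/2$, and \eqref{length} gives
$|p_0|\,t\leq Ct^{2/3}$. Hence $T\to0$. It follows that $a=o(1)$, that
$y=y_0+o(1)$, and that $\gamma$ ends in $\Delta_{12}$.

From $\mu|\dot x|^2\leq2U$ we get $|\xi|=O(\sqrt a)$. Thus $c$ vanishes
at both ends of $\gamma$. Also $\dot k=O(1)$ by \eqref{reg}, so
$k=e+o(1)$. Expanding \eqref{torque} and writing $\hat x=x/a$, we have
\[\dot c=3m_3\,a^2\big(\inner{\hat x}{y_0}\,\hat x\wedge y_0+o(1)\big).\]
Let $J=\int_0^Ta^2\,dt$. Then $c=O(J)$, so \eqref{laplace} gives
$\hat x=e+o(1)+O(J|\dot x|)$. As $\int_0^Ta^2|\dot x|\,dt=o(1)$, we
conclude that
\[0=\int_0^T\dot c\,dt=3m_3\,J\,\big(\inner{e}{y_0}\,e\wedge y_0+o(1)\big).\]
This is absurd, because $\inner{e}{y_0}\,e\wedge y_0$ has norm $1/2$.
\end{proof}

\begin{proposition}\label{source}
Each $\Delta_{ij}$ is a source for $u$ or for $-u$.
\end{proposition}

\begin{proof}
It suffices to treat $\Delta_{12}$. Let $\Sigma^+$ and $\Sigma^-$ be
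the projections to $\Sigma$ of the sets of outgoing and of incoming
pairs. These sets of pairs are closed and bounded, so $\Sigma^\pm$ are
compact. They are disjoint by lemma \ref{notboth}. Their union is dense
by lemma \ref{pairs}, since for $y_1\in\Sigma$ and $q=ny_1$ the minimum
points tend to $y_1$ as $n\to\infty$. As $\Sigma$ is connected, we may
change the sign of $u$ so that $\Sigma^+=\Sigma$.

By homogeneity, $\lambda\gamma(\lambda^{-3/2}t)$ is a characteristic
whenever $\gamma(t)$ is one and $\lambda>0$. So a characteristic starts
at every point of $\Delta_{12}$, and lemma \ref{notboth} concludes.
\end{proof}

\section{The velocity of the third body.}

In this section $(y_0,vy_0)$, with $v\in\R$, is an outgoing pair. For
$e\in\Sigma$ we write $\gamma_e$ for the characteristic given by
$\Gamma(y_0,vy_0,e)$. It starts at $t=0$ with $a=0$, $b=1$ and
$\dot b=v$. By uniqueness in \eqref{reg}, the bodies remain in the
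span of $y_0$ and $e$. We compare $v$ with $\sqrt{2M}$, the Keplerian
escape velocity at distance one.

The first comparison comes from a collinear motion. The device of
lowering the action by changing the angle between the Jacobi vectors
is used, for two equal masses, by Kuang and Yan \cite{KY}.

\begin{lemma}\label{fast}
If $\Delta_{12}$ and $\Delta_{13}$ are sources, then $v>\sqrt{2M}$.
\end{lemma}

\begin{proof}
Along $\gamma=\gamma_{-y_0}$ the bodies are aligned, with the first
one in the middle. We have $x=-ay_0$, $y=by_0$, $r_{13}=b-\beta a$ and
$r_{23}=b+\alpha a$. Since $\alpha r_{13}+\beta r_{23}=b$, strict
convexity gives
\begin{equation}\label{jensen}
G>\frac1b\,,\qquad
\ddot b=-M\Big(\frac{\alpha}{r_{13}^2}+\frac{\beta}{r_{23}^2}\Big)
<-\frac{M}{b^2}\,.
\end{equation}

Suppose that $\gamma$ ends in finite time. By the hypothesis and the
order of the bodies, it ends at the total collision. Take $f\in\Sigma$
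orthogonal to $y_0$, and let $\sigma(t)=(a(t)f,\,b(t)y_0)$. This curve
in $\Omega$ has the same endpoints and the same speed as $\gamma$.
On it $r_{13},r_{23}>b$, so $G<1/b$ and $U(\sigma)<U(\gamma)$. The
increment of $u$ between the endpoints is thus at most
\[\int\sqrt{2U(\sigma)}\,\norm{\dot\sigma}\,dt
<\int\sqrt{2U(\gamma)}\,\norm{\dot\gamma}\,dt\,,\]
which contradicts \eqref{calib}.

So $b$ is positive and strictly concave on $(0,+\infty)$, and hence
$\dot b>0$. It is unbounded, for otherwise \eqref{jensen} would keep
$\ddot b$ below a negative constant. By \eqref{jensen} again,
$\frac12\dot b^2-M/b$ is strictly decreasing, and its limit is
nonnegative. Its initial value $\frac12v^2-M$ is therefore positive.
\end{proof}

The opposite comparison comes from a motion which stays roughly
isosceles. When $m_1=m_2$ one can take $e$ orthogonal to $y_0$. For
general masses we use Wa\.zewski's shooting principle \cite{Waz};
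see \cite{Moeckel} for an earlier use of it in the three body problem.

\begin{lemma}\label{slow}
If $\Delta_{12}$ is a source, then $v\leq\sqrt{2M}$.
\end{lemma}

\begin{proof}
Suppose that $v>\sqrt{2M}$. Exchanging the first two bodies if
necessary, we assume $\alpha\geq\beta$. We take $e$ in a fixed oriented
plane containing $y_0$, and call $\theta$ the angle from $y$ to $x$
along $\gamma_e$. Since $x/s^2$ extends continuously to $s=0$ with the
value $me/2$, the angle $\theta$ is continuous in $(s,e)$ up to $s=0$,
as long as $y\neq0$. Its initial value $\theta_0$ is the angle from
$y_0$ to $e$.

Define $0<\theta_1<\theta_2<\pi$ by $\cos\theta_1=1/2$ and
$\cos\theta_2=-1/4$. For each $\theta_0\in[\theta_1,\theta_2]$ we follow
$\gamma_e$ while it remains in the region
\[W=\{\,a\leq b\,,\ \theta_1\leq\theta\leq\theta_2\,\}.\]

\vspace{1mm}\noindent
\emph{Claim 1: the motion reaches one of the sides $\theta=\theta_i$,
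and $a<b$ up to and including that time.}
We have
\[r_{13}^2=b^2+2\beta ab\cos\theta+\beta^2a^2,\qquad
r_{23}^2=b^2-2\alpha ab\cos\theta+\alpha^2a^2,\]
and expanding the products gives
\begin{multline*}
r_{13}^2r_{23}^2-b^2(\alpha r_{23}^2+\beta r_{13}^2)\\
=\alpha\beta a^2\big[(1-4\cos^2\theta)\,b^2
+2(\alpha-\beta)\,ab\cos\theta+\alpha\beta a^2\big].
\end{multline*}
In $W$ the bracket is nonnegative: each term is so if
$\cos\theta\geq0$, and otherwise the sum is at least
$\frac34b^2-\frac12ab$. Thus
$\alpha/r_{13}^2+\beta/r_{23}^2\leq1/b^2$ in $W$, and the
inequalities \eqref{jensen} are reversed:
\[G\leq\Big(\frac{\alpha}{r_{13}^2}+\frac{\beta}{r_{23}^2}\Big)^{1/2}
\leq\frac1b\,,\qquad \ddot b\geq-|\ddot y|\geq-\frac{M}{b^2}\,.\]
So $\frac12\dot b^2-M/b$ does not decrease as long as $\dot b>0$. It
starts at $\epsilon=\frac12v^2-M>0$. Therefore, while the motion
stays in $W$,
\[\dot b\geq\sqrt{2\epsilon+2M/b}\,.\]
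Now \eqref{energy} gives $h<0$, whence
$\sqrt a\,\dot a<\sqrt{2m}<\sqrt b\,\dot b$. It follows that
$b^{3/2}-a^{3/2}\geq1$, so the motion cannot reach $a=b$.

Suppose that it never reaches a side. Then it stays in $W$, where
$r_{13}$ and $r_{23}$ are at least $b\sin\theta\geq\sqrt3/2$. Since
$\Delta_{12}$ is a source, the motion is defined for all $t>0$. But
then $b\geq\sqrt{2\epsilon}\,t$ contradicts \eqref{length}.

\vspace{1mm}\noindent
\emph{Claim 2: on first reaching a side, the motion crosses it.}
The total angular momentum $\mu c+\nu\,y\wedge\dot y$ is constant and
vanishes at $t=0$. Together with \eqref{torque} this gives
\[\dot\theta=\Big(\frac1{a^2}+\frac{\mu}{\nu b^2}\Big)\,c\,,\qquad
\dot c=m_3\,ab\sin\theta\,(r_{13}^{-3}-r_{23}^{-3})\,.\]
For $0<\theta<\pi$ the sign of $\dot c$ is that of
$r_{23}^2-r_{13}^2=a\,\big((\alpha-\beta)a-2b\cos\theta\big)$. When
$0<a\leq b$, this is negative for $\theta$ near $\theta_1$ and positive
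for $\theta$ near $\theta_2$.

Suppose that the first side reached is $\theta=\theta_2$, at time
$\tau\geq0$. Then $c(\tau)\geq0$, because $\dot\theta(\tau)\geq0$ if
$\tau>0$, and $c(0)=0$. Just after $\tau$ we have $\dot c>0$, hence
$c>0$ and $\theta>\theta_2$. The other side is treated in the same way.

\vspace{1mm}
Let $O_i$ be the set of $\theta_0$ for which the first side reached
is $\theta=\theta_i$. Clearly $\theta_i\in O_i$. By claim 1 these two
sets form a partition of $[\theta_1,\theta_2]$. By claim 2 and the
continuity of $\theta$, both are relatively open. This contradicts
the connectedness of the interval.
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{main}]
By proposition \ref{source}, two of the three sets $\Delta_{ij}$ are
sources for the same function, $u$ or $-u$. Changing the sign of $u$
and renumbering the bodies, we may suppose that $\Delta_{12}$ and
$\Delta_{13}$ are sources for $u$. Lemma \ref{pairs} with $q=0$ gives a
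pair $(y_0,vy_0)$, which must be outgoing since $\Delta_{12}$ is a
source. Lemmas \ref{fast} and \ref{slow} now give
$\sqrt{2M}<v\leq\sqrt{2M}$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R. Assouline and M. Mazzucchelli,
\emph{Absence of free-time minimizers for $N$-body problems and a
splitting theorem}, arXiv:2610.00959 (2026).

\bibitem{BPT} D. Berti, D. Polimeni and S. Terracini,
\emph{On the regularity of solutions to the Hamilton-Jacobi equations
for the $N$-body problem}, Arch. Ration. Mech. Anal. \textbf{250}
(2026), 75.

\bibitem{Burdet} C. A. Burdet,
\emph{Regularization of the two body problem},
Z. Angew. Math. Phys. \textbf{18} (1967), 434--438.

\bibitem{CS} P. Cannarsa and C. Sinestrari,
\emph{Semiconcave functions, Hamilton-Jacobi equations, and optimal
control}, Progr. Nonlinear Differential Equations Appl. 58,
Birkh\"auser, 2004.

\bibitem{dLM} A. da Luz and E. Maderna,
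\emph{On the free time minimizers of the Newtonian $N$-body problem},
Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 209--227.

\bibitem{KY} W. Kuang and D. Yan,
\emph{Geometric properties of minimizers in the planar three-body
problem with two equal masses}, arXiv:1712.04085.

\bibitem{Mad12} E. Maderna,
\emph{On weak KAM theory for $N$-body problems},
Ergodic Theory Dynam. Systems \textbf{32} (2012), 1019--1041.

\bibitem{Mad13} E. Maderna,
\emph{Minimizing configurations and Hamilton-Jacobi equations of
homogeneous $N$-body problems}, Regul. Chaotic Dyn. \textbf{18} (2013),
656--673. Numbering as in arXiv:1308.5578.

\bibitem{Marchal} C. Marchal,
\emph{How the method of minimization of action avoids singularities},
Celestial Mech. Dynam. Astronom. \textbf{83} (2002), 325--353.

\bibitem{Moeckel} R. Moeckel,
\emph{A topological existence proof for the Schubart orbits in the
collinear three-body problem}, Discrete Contin. Dyn. Syst. Ser. B
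\textbf{10} (2008), 609--620.

\bibitem{MMS} R. Moeckel, R. Montgomery and H. S\'anchez Morgado,
\emph{Free time minimizers for the planar three-body problem},
arXiv:1705.00723.

\bibitem{Mont} R. Montgomery,
\emph{Metric cones, $N$-body collisions, and Marchal's lemma},
preprint (2018).

\bibitem{Sperling} H. J. Sperling,
\emph{The collision singularity in a perturbed two-body problem},
Celestial Mech. \textbf{1} (1969), 213--221.

\bibitem{Waz} T. Wa\.zewski,
\emph{Sur un principe topologique de l'examen de l'allure asymptotique
des int\'egrales des \'equations diff\'erentielles ordinaires},
Ann. Soc. Polon. Math. \textbf{20} (1947), 279--313.

\end{thebibliography}

\end{document}
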